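\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Reflectionless charged solitons in polymer networks of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reflection of charged solitons in branched conducting polymers, described by the sine-Gordon equation on a finite metric graph with arbitrary coefficients. We prove that either the network satisfies an explicit balance condition and is ballistic at every speed, or the reflected energy is positive at all but finitely many speeds. Nothing is assumed about the transmitted field. Exceptional speeds do occur, and for star graphs we find all of them.
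\end{abstract}
\maketitle

\section{Introduction}

Kink solitons are among the charge carriers of conjugated polymers \cite{SSH}. In a branched polymer they have to cross junctions, and backscattering there limits the conductivity. Babajanov, Matyoqubov and Matrasulov \cite{BMM} modeled this process by the sine-Gordon equation on a metric graph. Using the exact solutions of Sobirov et al.\ \cite{Sob}, they found ballistic transport in star, loop and tree graphs whose coefficients obey a sum rule. For several graphs that break the rule they observed reflection numerically.

Sum rules of this kind have since been derived from transparent boundary conditions for the nonlinear Schr\"odinger equation \cite{Yus}, and for $\phi^4$ kinks on stars, trees and loops \cite{Asa}. Kink scattering at unmatched junctions was simulated in \cite{CD}, and junctions built from integrable defects were introduced in \cite{CZ}. For linear waves, it was shown in \cite{GNN} that the vertex rule alone does not make a graph with cycles transparent. In \cite{BMM,Sob,Asa} the rule is obtained by requiring conservation laws or a prescribed kink profile on every branch. This gives a sufficient condition. It does not exclude other reflectionless networks, in which echoes from different junctions cancel. For linear waves such cancellation can be exact at all frequencies, as an example below shows.

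Here we treat every finite graph with arbitrary coefficients, and assume only that no energy is left on the input branch. Our main result, Theorem~\ref{main}, states that a network which is not balanced has finitely many reflectionless speeds, with a bound that depends only on the number of branches. If the nonlinearity is the same on all branches and the parameters are algebraic numbers, it has no algebraic reflectionless speed at all. For unequal nonlinearities the sum rule of \cite{BMM} turns out to be neither necessary nor sufficient. On a star it must be replaced by a speed-dependent rule, which can select any two prescribed speeds.

Section II sets up the model, derives two necessary conditions for the absence of reflection, and solves the star graph. Section III treats arbitrary topologies and finds all balanced choices of coefficients for given branch lengths. Section IV summarizes the results.

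\section{Reflection of sine-Gordon kinks in branched polymers: The star-shaped topology}

We formulate the model for a general connected graph $\Gamma$ with finitely many bonds, since Sec.~III uses it in that form. One semi-infinite bond, labeled $0$, is the input, and it ends at the vertex $O$. There is at least one other semi-infinite bond, and these are the outputs. Cycles, multiple bonds and dead ends are allowed. We write $\Gamma'$ for the graph without its input. On a bond $e$ of length $L_e$ the field obeys
\begin{equation}
\psi_{tt}-a_e^2\psi_{x_ex_e}+\beta_e\sin\psi=0,\qquad a_e,\beta_e>0 .
\end{equation}
As in \cite{BMM}, $\psi$ is continuous at each vertex, and its derivatives with weights $a_e^2/\beta_e$ sum to zero there. Derivatives at a vertex are always taken away from it. In terms of
\[
y=x_e/a_e,\qquad \ell_e=L_e/a_e,\qquad Z_e=a_e/\beta_e
\]
the problem for $u(y,t)=\psi(x_e,t)$ reads
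\begin{equation}\label{sg}
u_{tt}-u_{yy}+\beta_e\sin u=0,\qquad \sum_{e\ni v}Z_e\,\pa_yu_e(v,t)=0\quad\text{at each vertex }v .
\end{equation}
We work with solutions of finite energy. They are global and conserve
\begin{equation}
E=\sum_eZ_eE_e(t),\qquad E_e(t)=\int_e\Big[\tfrac12(u_t^2+u_y^2)+\beta_e(1-\cos u)\Big]dy .
\end{equation}

On the input we denote by $x\ge0$ the rescaled distance from $O$. A kink approaching $O$ with speed $\nu\in(0,1)$, in units of $a_0$, is
\begin{equation}
K(x,t)=4\arctan e^{\kappa x+\omega t},\qquad \kappa=\sqrt{\beta_0/(1-\nu^2)},\qquad \omega=\nu\kappa .
\end{equation}
We set $K=0$ on $\Gamma'$ and put
\begin{equation}
\kappa_e=\sqrt{\beta_e+\omega^2},\qquad \mu_e=\sqrt{\beta_e+9\omega^2},\qquad \mu=\mu_0 ,
\end{equation}
so that $\kappa_0=\kappa$. Let $\varepsilon(t)$ be the bondwise $H^1\times L^2$ norm of $(u-K,u_t-K_t)$. As for pure kink states on the line \cite{CJ}, we call $u$ an \emph{incident solution} if $\varepsilon(t)=O(e^{\delta t})$ as $t\to-\infty$, for some $\delta>0$. Its reflection coefficient is
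\begin{equation}
R=\liminf_{t\to+\infty}Z_0E_0(t)/E .
\end{equation}
We use the energy, as in \cite{Sob}, because the charge ratio of \cite{BMM} does not detect reflected radiation. The speed $\nu$ is \emph{reflectionless} if some incident solution has $R=0$. At any other speed, every incident solution has $R>0$.

Incident solutions exist at every speed. On the line, data within a small distance $\epsilon$ of a kink stay within $C\epsilon(1+t)$ of it, by orbital stability and the modulation estimate for the center \cite{KMMV}. Let $s$ be large and negative, and let $s\le t\le(1-\nu/8)s$. By finite propagation speed, the region $x\ge\nu|s|/2$ evolves as on the line. The rest of $\Gamma$ depends only on data of size $O(\varepsilon(s)+e^{3\omega s/8})$ and is controlled by energy conservation. Hence $\varepsilon(t)\le C|s|(\varepsilon(s)+e^{3\omega s/8})$. The bound $\varepsilon(s)\le e^{\omega s/4}$ therefore passes from $s$ to $(1-\nu/8)s$, with $\varepsilon(t)\le Ce^{\omega t/8}$ in between. Now start at $t=-n$ from $K$, continued to $\Gamma'$ with a cutoff. A subsequence of these solutions converges locally uniformly, as $n\to\infty$, to an incident solution.

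For a star, whose only vertex is $O$, the answer is explicit.

\begin{theorem}\label{star}
On a star with outputs $k=1,\dots,n$, the speed $\nu$ is reflectionless if and only if
\begin{equation}\label{rule}
\frac{a_0}{\beta_0}\sqrt{\beta_0+\omega^2}=\sum_{k=1}^n\frac{a_k}{\beta_k}\sqrt{\beta_k+\omega^2},\qquad \omega^2=\frac{\beta_0\nu^2}{1-\nu^2}.
\end{equation}
Unless $\beta_0,\dots,\beta_n$ are all equal, there are at most two such speeds. Any two distinct speeds in $(0,1)$ are the reflectionless speeds of some Y-junction.
\end{theorem}

The proof rests on two lemmas that hold on every graph. The first one uses the Lax pair \cite{AKNS} on the half-line, in the spirit of \cite{Fok}. It requires no boundary condition at $O$ and no decay rate as $t\to+\infty$.

\begin{lemma}\label{exact}
If an incident solution has $R=0$, then $u=K$ on the input at all times.
\end{lemma}

\begin{proof}
Rescale so that $\beta_0=1$. Put $\rho=\kappa-\omega=1/(\kappa+\omega)$, and decrease $\delta$ so that $\delta<\min(\rho,\omega)$.

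\emph{Step 1: Jost functions.} Let $\xi=(x-t)/2$, $\eta=(x+t)/2$ and $q=u_\xi/2$. The equation becomes $q_\eta=\frac12\sin u$. Thus $q$ is an $L^2_{\rm loc}$ function of $\xi$ plus a continuous function, and it has traces on $x=0$ and on the rays $N_T=\{x+t=T,\ x\ge0\}$. The energy flux through $N_T$ is $2q^2+1-\cos u$, so
\begin{equation}\label{flux}
\int_{N_T}q^2\,d\xi\le E_0(T)/2 .
\end{equation}
The same flux computation for $u-K$ shows that $q-K_\xi/2$ has $L^2$ norm $O(e^{\delta s})$ on the part of $N_T$ where $s-1\le t\le s\le\min(T,0)$. Since $K_\xi/2=\rho/\cosh(\rho\xi+\eta/\rho)$, we get $e^{\delta'\xi}q\in L^1(N_T)$ for all $\delta'<\delta$. We also get $q-K_\xi/2\to0$ in $L^1(N_T)$ as $T\to-\infty$.

With the Pauli matrices $\sigma_j$, the equation is the compatibility condition of
\begin{equation}\label{lax}
\Psi_\xi=-\Big(\frac{i\lambda}2\sigma_3+iq\sigma_2\Big)\Psi,\qquad
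\Psi_\eta=\frac i{2\lambda}(\sigma_3\cos u+\sigma_1\sin u)\Psi .
\end{equation}
The Jost solution is $\Psi=e^{i(\lambda\xi-\eta/\lambda)/2}(m_1,m_2)^{\sf T}$, where on each ray
\begin{equation}\label{volt}
m_1(\xi)=\int_\xi^\infty e^{i\lambda(\xi'-\xi)}q\,m_2\,d\xi',\qquad m_2(\xi)=1-\int_\xi^\infty q\,m_1\,d\xi' .
\end{equation}
It also solves the second equation in (\ref{lax}). Indeed, for real $\lambda$ its defect in that equation solves the first one and vanishes as $\xi\to\infty$. Analyticity covers the other values of $\lambda$.

On $x=0$ write $\Psi=e^{-i\Omega t}(B(t),A(t))^{\sf T}$ with $\Omega=(\lambda+1/\lambda)/4$. There
\begin{equation}\label{time}
\Psi_t=W\Psi,\qquad W=\frac{i\lambda}4\sigma_3+\frac{iq}2\sigma_2+\frac i{4\lambda}(\sigma_3\cos u+\sigma_1\sin u).
\end{equation}
For fixed $t$, iteration of (\ref{volt}) shows that $A,B$ are holomorphic for $\im\lambda>-\delta$ and bounded for $\im\lambda\ge-\delta/2$. Moreover $(B,A)\to(0,1)$ as $\lambda\to\infty$ in $\im\lambda\ge0$.

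Write $A^*(\lambda)=\overline{A(\bar\lambda)}$, and likewise for $B$. The identity $\pa_\xi|m|^2=2\im\lambda\,|m_1|^2$ gives $AA^*+BB^*=1$, and $|m|\le1$ for $\im\lambda\ge0$. Young's inequality in (\ref{volt}) then gives $\|m_1\|_2\le\|q\|_2/\im\lambda$. Hence
\begin{equation}\label{Abound}
|A|\le1,\qquad |A-1|\le \frac{E_0(t)}{2\im\lambda}\qquad(\im\lambda>0).
\end{equation}
Let $\lambda_j$ be the zeros of $A$ in the upper half-plane. The canonical factorization of bounded holomorphic functions \cite{Gar} reads
\begin{equation}\label{fact}
-\log|A(\lambda)|=\sum_j\log\Big|\frac{\lambda-\bar\lambda_j}{\lambda-\lambda_j}\Big|-\frac{\im\lambda}\pi\int_{\mathbb R}\frac{\log|A(k)|}{|\lambda-k|^2}\,dk .
\end{equation}
Letting $\lambda\to i\infty$ and using Fatou's lemma, we obtain
\begin{equation}\label{trace}
2\sum_j\im\lambda_j-\frac1\pi\int_{\mathbb R}\log|A(k)|\,dk\le E_0(t)/2 .
\end{equation}
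A second solution of (\ref{time}) is $\tilde\Psi=e^{i\Omega t}(A^*,-B^*)^{\sf T}$, and $\det(\tilde\Psi,\Psi)=1$. We shall continue $A^*,B^*$ from $\im\lambda<\delta$ to the whole plane.

\emph{Step 2: continuation from the past.} For $u=K$ one checks that
\[
m=\big(i\rho\sin(K/2),\ \lambda-i\rho\cos(K/2)\big)^{\sf T}/(\lambda+i\rho).
\]
The $L^1$ convergence in Step 1 thus gives $(B,A)\to(0,\frac{\lambda-i\rho}{\lambda+i\rho})$ as $t\to-\infty$, for real $\lambda$.

Let $Q=W-i\Omega\sigma_3$. Near $O$ the solution is $O(e^{\delta t})$ in $H^1\times L^2$. Transporting $q$ along $\xi={\rm const}$, we find $\int_{t-1}^t\|Q\|\le C(1+|\lambda|^{-1})e^{\delta t}$ for $t\le0$. The Volterra equation
\[
n(t)=(1,0)^{\sf T}+\int_{-\infty}^t{\rm diag}\big(1,e^{-2i\Omega(t-s)}\big)Q(s)n(s)\,ds
\]
therefore has a solution that is holomorphic for $\im\Omega<\delta/2$, $\lambda\ne0$. The function $e^{i\Omega t}n$ solves (\ref{time}), and comparison at $t=-\infty$ gives $(A^*,-B^*)^{\sf T}=\frac{\lambda+i\rho}{\lambda-i\rho}\,n$ for real $\lambda\neq0$. This continues $A^*,B^*$ to
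\[
\mathcal U=\{\im\lambda<\delta\}\cup\{\im\lambda>0,\ \im\Omega<\delta/2\},
\]
with at most a simple pole at $i\rho$. The rest of the plane lies in $\mathcal D=\{\im\lambda>0,\ |\lambda|>1\}$. The set $\mathcal U\cap\mathcal D$ is connected, because $\Omega$ maps it conformally onto a strip.

\emph{Step 3: a bound that is uniform in time.} Fix $t$, and let $U(T,t)$ be the propagator of (\ref{time}). For $T\ge t+1$ put $(F_T,G_T)=e^{i\Omega(T-t)}(U_{21},U_{22})$. These functions are holomorphic for $\lambda\neq0$. Since $\Psi$ and $\tilde\Psi$ solve (\ref{time}),
\begin{align}
F_TB(t)+G_TA(t)&=A(T)&&(\im\lambda>0),\label{id1}\\
F_T-A(T)B^*(t)&=-e^{2i\Omega(T-t)}B^*(T)A(t)&&(|\im\lambda|<\delta).\label{id2}
\end{align}
We claim that the $F_T$ are locally bounded in $\mathcal D$, uniformly in $T$, and that
\begin{equation}\label{Fbound}
\log|F_T(\lambda)|\le C\big(1+(\im\lambda)^{-5}\big)\qquad(\lambda\in\mathcal D,\ |\lambda|\ge4).
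\end{equation}

Choose $t=t_0<\dots<t_N=T$ with steps in $[1,2]$. The quantity $U_{21}(s',s)/[\Psi_2(s')\Psi_2(s)]$ is additive over adjacent time intervals. Indeed, it is the increment of $X_2/\Psi_2$ for any solution $X$ with $\det(X,\Psi)=1$. The Hermitian part of $W$ has norm at most $(1+|\lambda|^{-2})\im\lambda/4$, while $\im\Omega=(1-|\lambda|^{-2})\im\lambda/4$. Thus $\|e^{i\Omega(t_{j+1}-t_j)}U(t_{j+1},t_j)\|\le e$ in $\mathcal D$. Wherever $\im\Omega\ge\gamma>0$ in $\mathcal D$, it follows that
\[
|F_T|\le e\sum_{j=0}^{N-1}e^{-2j\gamma+w_j},\qquad w_j=-\log|A(t_j)A(t_{j+1})|\ge0 .
\]
Since $w-s\le w^3/s^2$ for $w\ge0$ and $s>0$, this implies
\begin{equation}\label{logF}
\log|F_T|\le1+\log(1+\gamma^{-1})+w_0+\sum_{j=1}^{N-1}\frac{w_j^3}{j^2\gamma^2}.
\end{equation}

Consider the disc $|\lambda-\lambda_0|<b/2$, where $b=\im\lambda_0$, with normalized area measure. The $j$th term of the sum in (\ref{fact}) has $L^3$ norm at most $C\im\lambda_j/b$ on this disc. To see this, bound it by $48\im\lambda_j/b$ if $\im\lambda_j\le b/4$, and by $\log(1+3b/|\lambda-\lambda_j|)$ otherwise. By (\ref{trace}) the integral term is at most $E_0/b$. Minkowski's inequality, (\ref{trace}) and $E_0\le E/Z_0$ now give $\|w_j\|_{L^3}\le C/b$ for all $j$.

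The function $\log|F_T|$ is subharmonic. Averaging (\ref{logF}) over small discs proves local boundedness. If $|\lambda_0|\ge4$, we can use the whole disc with $\gamma=3b/32$, which proves (\ref{Fbound}).

\emph{Step 4: continuation from the future.} Since $R=0$, there are $T_k\to\infty$ with $E_0(T_k)\to0$. By (\ref{Abound}), $A(T_k)\to1$ in the upper half-plane. On the real axis $|B|^2\le-2\log|A|$, so (\ref{trace}) gives $B(T_k)\to0$ in $L^2(\mathbb R)$.

Take an isosceles triangle in $\mathcal D$ with base $[5,6]$, height below $\delta/2$ and base angles at most $\pi/12$. Let $H_k$ be the left side of (\ref{id2}) at $T=T_k$. At an interior point, $\log|H_k|$ is bounded by its integral against harmonic measure. The part of the boundary within distance $r$ of a base corner has harmonic measure $O(r^{12})$. By (\ref{Fbound}), the two upper sides therefore contribute at most a constant independent of $k$. On the base $|H_k|\le|B(T_k)|$ and harmonic measure has bounded density. By Jensen's inequality the contribution of the base tends to $-\infty$. Thus $F_{T_k}\to B^*(t)$ inside the triangle.

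By Vitali's theorem, $F_{T_k}$ converges locally uniformly in $\mathcal D$ to a holomorphic function $F$, which continues $B^*(t)$. By (\ref{id1}), $1-FB(t)$ is a limit of holomorphic multiples of $A(t)$. Hence $(1-FB)/A$ is holomorphic in $\mathcal D$, and it continues $A^*$. So $A^*,B^*$ are meromorphic in the plane, with at most a simple pole at $i\rho$. They are bounded near infinity, by Step 1 for $\im\lambda\le\delta/2$ and by (\ref{Fbound}) for $\im\lambda\ge\delta/2$. Liouville's theorem gives, for every $t$,
\begin{equation}\label{rat}
B=\frac{c(t)}{\lambda+i\rho},\qquad A=\frac{\lambda+p(t)}{\lambda+i\rho}.
\end{equation}

\emph{Step 5: the field.} Insert (\ref{rat}) into (\ref{time}) and compare powers of $\lambda$. On $x=0$ this gives
\[
c=iq,\qquad c\cos\frac u2+p\sin\frac u2=0,\qquad
\dot c=\frac{qp}2+\frac i4\sin u,\qquad \dot p=-\frac{qc}2+\frac i4(1-\cos u).
\]
The identity $AA^*+BB^*=1$ shows that $p$ is imaginary and $|c|^2+|p|^2=\rho^2$. Hence $(c,p)=\pm i\rho\,(\sin\frac u2,-\cos\frac u2)$. The sign is $+$, by continuity and the limit in Step 2. The equations above reduce to
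\[
u_t=2\omega\sin(u/2),\qquad u_x=u_t+2q=2\kappa\sin(u/2).
\]
As $u(0,t)\to0$ for $t\to-\infty$, these are the Cauchy data on $x=0$ of $4\arctan(C_0e^{\kappa x+\omega t})$ for some real $C_0$. The Cauchy problem with $x$ as evolution variable has a unique solution, by d'Alembert's formula and Gronwall's inequality. So $u$ equals this function on the input, and $\varepsilon(t)\to0$ forces $C_0=1$.
\end{proof}

Next we expand the leading tail of the kink in powers of $z=e^{\omega t}$. Exponential series of this type have been used to study the existence of breathers \cite{Kic}. Let $f$ and $h$ be the $H^1(\Gamma')$ solutions of
\begin{equation}\label{fh}
f''=\kappa_e^2f,\qquad h''=\mu_e^2h,\qquad f(O)=h(O)=1,
\end{equation}
with the vertex conditions of (\ref{sg}) at all vertices other than $O$. They exist and are unique because the operators are positive. We write $\pa f=\sum_{e\ni O,\,e\ne0}Z_ef_e'(O)$.

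\begin{lemma}\label{two}
At a reflectionless speed,
\begin{gather}
\pa f=-Z_0\kappa,\label{I}\\
8\sum_{e\ne0}Z_e\beta_e\int_ef^3h\,dy=3Z_0\kappa+\pa h .\label{II}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{exact}, $u(O,t)=4\arctan z$. Let $g\in H^1(\Gamma')$ solve $\mu_e^2g-g''=\frac83\beta_ef^3$, with $g(O)=-\frac13$ and the vertex conditions elsewhere. On $\Gamma'$ put
\[
\tilde u=4(zf+z^3g)+4\big(\arctan z-z+z^3/3\big)f .
\]
This function equals $u$ at $O$, satisfies the other vertex conditions, and solves the equation up to $O(z^5)$ in $L^2$. Let $J(t)$ be the $H^1\times L^2$ norm of $(u-\tilde u,u_t-\tilde u_t)$ on $\Gamma'$. It tends to zero as $t\to-\infty$. With $\delta<\omega$, the energy estimate for the linear Klein-Gordon equation gives
\[
J(t)\le C\int_{-\infty}^t\big(e^{5\omega s}+e^{2\delta s}J(s)\big)ds .
\]
Hence $J(t)=O(z^5)$.

Extend $\tilde u$ by $K$ to the input. Its weighted sum of derivatives at $O$ is
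\[
4z(\pa f+Z_0\kappa)+4z^3(\pa g-Z_0\kappa)+O(z^5),
\]
while that of $u$ is zero. Test the equation for $u-\tilde u$ with a fixed function equal to $1$ at $O$, and integrate over $[t-1,t]$. The integral of the displayed expression is then $O(e^{5\omega t})$. This gives (\ref{I}) and $\pa g=Z_0\kappa$. Green's formula for $g$ and $h$ reads $\frac83\sum Z_e\beta_e\int f^3h=\pa g+\frac13\pa h$, which is (\ref{II}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{star}]
On a star $f_k=e^{-\kappa_ky}$, so (\ref{I}) is (\ref{rule}). Conversely, under (\ref{rule}) the functions $u_0=K$ and $u_k=4\arctan e^{\omega t-\kappa_ky}$ solve (\ref{sg}) and have $R=0$.

With $s=\kappa^{-2}=(1-\nu^2)/\beta_0$, Eq.~(\ref{rule}) states that
\begin{equation}\label{P}
P(s)=Z_0-\sum_kZ_k\sqrt{1+(\beta_k-\beta_0)s}
\end{equation}
vanishes. If some $\beta_k\ne\beta_0$, then $P$ is strictly convex on $[0,1/\beta_0]$ and has at most two zeros. To prescribe two zeros, take $n=2$ and $\beta_1<\beta_0<\beta_2$. One square root then decreases and the other increases. A suitable ratio $Z_1/Z_2>0$ makes the sum equal at the two given points, and we take $Z_0$ to be this common value.
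\end{proof}

The rule $a_0/\sqrt{\beta_0}=\sum_k a_k/\sqrt{\beta_k}$ of \cite{BMM} is the equation $P(1/\beta_0)=0$, that is, the limit $\nu\to0$ of (\ref{rule}). The two rules agree for equal $\beta$, which is the case treated in \cite{Sob} and simulated in \cite{BMM}. They differ otherwise. If the old rule holds and $\beta_k>\beta_0$ for all outputs, then $P$ is strictly monotone and every moving kink has $R>0$. On the other hand, the Y-junction with $a=(27,25,25)$ and $\beta=(9,20,20)$ breaks the old rule and is reflectionless at $\nu=4/5$, where both sides of (\ref{rule}) equal $15$.

\section{Arbitrary branching topologies}

Let $d$ be the distance from $O$ in $\Gamma'$, measured with the travel times $\ell_e$. If $d$ has a maximum inside a bond, insert a vertex of degree two there. This does not change (\ref{sg}). Orient each bond of $\Gamma'$ towards increasing $d$, and orient the input towards $O$. We call a vertex $v$ \emph{regular} if all bonds at $v$ have $\beta_e=\beta_0$ and
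\begin{equation}\label{bal}
\sum_{e\ {\rm into}\ v}Z_e=\sum_{e\ {\rm out\ of}\ v}Z_e .
\end{equation}
The network is \emph{balanced} if all its vertices are regular. Dead ends and the inserted maxima are never regular. Thus a balanced network has a common $\beta$, all directed paths from $O$ to a given vertex take the same time, and the $a_e$ obey the sum rule at every vertex.

\begin{theorem}\label{main}
Let $\Gamma$ have arbitrary topology and arbitrary positive $a_e,\beta_e,L_e$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is balanced, every speed is reflectionless.
\item[(ii)] If $\Gamma$ is not balanced, only finitely many speeds are reflectionless. Their number is bounded by a constant that depends only on the number of bonds.
\item[(iii)] Suppose that $\Gamma$ is not balanced, that all $\beta_e$ are equal, and that $\beta_0$, the $a_e$ and the finite $L_e$ are algebraic numbers. Then no algebraic speed is reflectionless.
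\end{enumerate}
\end{theorem}

The linear condition (\ref{I}) is not enough to prove this. Consider the following tree, with equal $\beta$, with $Z_0=4$, and with all finite bonds of the same travel time $\ell$. Two bonds with $Z=2$ leave $O$. The first continues into an output with $Z=1$. The second branches into an output with $Z=3$ and a dead-end bond with $Z=1$. Solving (\ref{fh}), with $\theta=\tanh\kappa\ell$, we get
\[
-\frac{\pa f}\kappa=2\,\frac{1+2\theta}{2+\theta}+2\,\frac{(3+\theta)+2\theta}{2+(3+\theta)\theta}=\frac{2+4\theta}{2+\theta}+\frac6{2+\theta}=4 .
\]
So (\ref{I}) holds identically in $\kappa$, including imaginary values. This tree breaks the sum rule at three vertices, yet it reflects no linear wave. We shall see that the cubic condition (\ref{II}) detects the mean square of the echoes, which cannot cancel.

\begin{lemma}\label{large}
Let $\Gamma$ be unbalanced, and keep all $Z_e,\ell_e$ fixed. Then (\ref{I}) and (\ref{II}) cannot both hold in either of the following situations.
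\begin{enumerate}
\item[(a)] The $\beta_e$ are fixed and $\omega$ is sufficiently large.
\item[(b)] All $\beta_e$ equal $s^2\hat\beta$ and $\omega=s\hat\omega$, where $\hat\beta,\hat\omega>0$ are fixed and $s$ is sufficiently large.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose both equations hold along a sequence with $\kappa\to\infty$. Below, $c$ and $C$ are positive constants independent of $\kappa$. In both situations
\[
\kappa_e=\kappa+O(\kappa^{-1}),\qquad \mu_e=\mu+O(\kappa^{-1}),\qquad (1+c)\kappa\le\mu\le3\kappa,\qquad c\le\beta_e\le C\kappa^2 .
\]
Let $v_*$ be an irregular vertex nearest to $O$, and let $D=d(v_*)$. Insert vertices at all points with $d=D$, and let $\ell$ be the least of $1$ and the resulting bond lengths. Every bond in $\{d\le D\}$ starts at a regular vertex, so it has $\beta_e=\beta_0$. Put
\[
\Delta=\sum_{e\ {\rm into}\ v_*}Z_e\kappa-\sum_{e\ {\rm out\ of}\ v_*}Z_e\kappa_e .
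\]
In (b), $\Delta/\kappa$ is a nonzero constant. In (a), it is a function of $\kappa^{-2}$ of the form (\ref{P}), with $P(0)\ne0$ or $P''(0)>0$. In both cases
\begin{equation}\label{Delta}
|\Delta|\ge c\kappa^{-3}.
\end{equation}

\emph{Step 1: decay estimates.} On a finite bond from $v$ to $v_e$,
\begin{equation}\label{interp}
f(y)=\frac{f(v)\sinh\kappa_e(\ell_e-y)+f(v_e)\sinh\kappa_ey}{\sinh\kappa_e\ell_e}.
\end{equation}
The condition at a vertex $v\ne O$ is therefore
\begin{equation}\label{vertex}
f(v)\sum_{e\ni v}Z_e\kappa_e\coth\kappa_e\ell_e=\sum_{e\ni v}\frac{Z_e\kappa_ef(v_e)}{\sinh\kappa_e\ell_e},
\end{equation}
with $\ell_e=\infty$ for outputs. So some neighbor satisfies $|f(v)|\le Ce^{-\kappa\ell_e}|f(v_e)|$. If $f(v)\neq0$, move to that neighbor and repeat. For large $\kappa$ the value of $|f|$ increases strictly, so the walk reaches $O$ without repeating a vertex. The same argument applies to $h$. With (\ref{interp}) we obtain, at the vertices and on the finite bonds,
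\begin{equation}\label{decay}
|f|\le Ce^{-\kappa d},\qquad |h|\le Ce^{-\mu d}.
\end{equation}
In particular, on each bond leaving $v_*$,
\begin{equation}\label{out}
f_e'(v_*)=-\kappa_ef(v_*)+O(\kappa e^{-\kappa(D+2\ell)}).
\end{equation}
If $D=0$, then (\ref{I}) and (\ref{out}) give $\Delta=O(\kappa e^{-2\kappa\ell})$, contrary to (\ref{Delta}). From now on $D>0$.

On $\{d\le D\}$ define the echoes $\varphi=f-e^{-\kappa d}$ and $\chi=h-e^{-\mu d}$. They solve the same equations as $f$ and $h$, and they vanish at $O$. By (\ref{bal}) they satisfy the vertex conditions for $0<d<D$. The same walk, which now ends on $\{d=D\}$, gives
\begin{equation}\label{echo}
|\varphi|\le Ce^{-\kappa(2D-d)},\qquad |\chi|\le Ce^{-\mu(2D-d)} .
\end{equation}

\emph{Step 2: an upper bound for the echo.} For $0<r<D$ let $\langle\cdot\rangle$ denote the average over the points with $d=r$, with weights $Z_e/Z_0$. By (\ref{bal}) these weights sum to one. Together with the vertex conditions, (\ref{bal}) also shows that $\langle f\rangle$ and $\langle h\rangle$ are $C^1$ functions of $r$. They solve $\langle f\rangle''=\kappa^2\langle f\rangle$ and $\langle h\rangle''=\mu^2\langle h\rangle$. Using (\ref{I}), we find
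\[
\langle\varphi\rangle=0,\qquad Y(r):=\langle\chi\rangle=Y'(0)\frac{\sinh\mu r}\mu,\qquad Y'(0)=\mu+\pa h/Z_0 .
\]
Let $\sigma=3\kappa+\mu$. By (\ref{echo}) and $\kappa\le\mu\le3\kappa$, both $\varphi^3e^{-\mu r}$ and $(f^3-e^{-3\kappa r})\chi$ are $O(e^{-\sigma D})$. Hence
\begin{equation}\label{mean}
\langle f^3h\rangle=e^{-\sigma r}+e^{-3\kappa r}Y+3e^{-(\kappa+\mu)r}\langle\varphi^2\rangle+O(e^{-\sigma D}).
\end{equation}
Since $8\beta_0=9\kappa^2-\mu^2$, the first two terms can be integrated exactly:
\[
8\beta_0\int_0^D\big(e^{-\sigma r}+e^{-3\kappa r}Y\big)dr=(3\kappa-\mu)(1-e^{-\sigma D})+Y'(0)-e^{-3\kappa D}\big(Y'(D)+3\kappa Y(D)\big).
\]
Here $Y(D)=O(e^{-\mu D})$ and $Y'(D)=\mu Y(D)\coth\mu D$. The result is therefore $3\kappa+\pa h/Z_0+O(\kappa e^{-\sigma D})$, which accounts for the whole right side of (\ref{II}). By (\ref{decay}), the region $d>D$ contributes $O(\kappa^2e^{-\sigma D})$ to the left side. What remains of (\ref{II}) is
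\begin{equation}\label{upper}
\int_0^De^{-(\kappa+\mu)r}\langle\varphi^2\rangle\,dr\le C\kappa^2e^{-\sigma D}.
\end{equation}

\emph{Step 3: a lower bound for the echo.} On a bond entering $v_*$, let $y=D-d$. Formula (\ref{interp}) for $\varphi$ and the bound (\ref{echo}) give
\[
\varphi(y)=\varphi(v_*)e^{-\kappa y}+O(e^{-\kappa(D+2\ell-y)}),\qquad
f_e'(v_*)=\kappa e^{-\kappa D}-\kappa\varphi(v_*)+O(\kappa e^{-\kappa(D+2\ell)}).
\]
With (\ref{out}), the vertex condition at $v_*$ becomes
\[
\varphi(v_*)\sum_{e\ni v_*}Z_e\kappa_e=\Delta e^{-\kappa D}+O(\kappa e^{-\kappa(D+2\ell)}).
\]
By (\ref{Delta}), $|\varphi(y)|\ge c\kappa^{-4}e^{-\kappa(D+y)}$ for $\ell/4\le y\le\ell/2$. This interval alone contributes at least
\[
c\kappa^{-8}e^{(\mu-\kappa)\ell/4}e^{-\sigma D}
\]
to the integral in (\ref{upper}). Since $\mu-\kappa\ge c\kappa$, this is a contradiction for large $\kappa$.
\end{proof}

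\begin{proof}[Proof of Theorem~\ref{main}]
(i) This is the construction of \cite{Sob}. Take $u=K$ on the input and $u=4\arctan e^{\omega t-\kappa d}$ on $\Gamma'$. It solves (\ref{sg}) by (\ref{bal}), and it has $R=0$.

(ii) The linear system (\ref{vertex}) and its analogue for $h$ are uniquely solvable for every real $\omega$. Both sides of (\ref{I}) and (\ref{II}) are therefore real analytic in $\omega\in\mathbb R$, including $\omega=0$. By Lemma~\ref{large}(a), their common solutions in $[0,\infty)$ form a bounded set. By analyticity this set is finite, and by Lemma~\ref{two} it contains all reflectionless values.

For a fixed topology these sets, with $Z_e,\beta_e,\ell_e$ as parameters, form a family definable in the real field with exponentiation. That structure is o-minimal \cite{Wil}, so the finite sets in a definable family have bounded cardinality. Finally, there are finitely many topologies with a given number of bonds.

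(iii) Suppose an algebraic $\nu$ is reflectionless. Then $Z_e,\ell_e,\kappa,\mu$ are algebraic. Divide (\ref{I}) and (\ref{II}) by $\kappa$, use $8\beta_0=9\kappa^2-\mu^2$, and evaluate the integrals by (\ref{interp}) and (\ref{vertex}). No resonant terms occur, since $\kappa<\mu<3\kappa$. We obtain rational relations among the numbers $e^{-\kappa\ell_e}$ and $e^{-\mu\ell_e}$, with coefficients in the field generated by the $Z_e$ and $\mu/\kappa$.

The scaling in Lemma~\ref{large}(b) multiplies $\kappa$ and $\mu$ by $s$ and leaves these coefficients unchanged. The denominators do not vanish for any $s>0$. After clearing them, each relation takes the form
\[
\sum_jc_je^{s\alpha_j}=0,
\]
where the $c_j,\alpha_j$ are algebraic and independent of $s$, and the $\alpha_j$ are distinct. Both relations hold at $s=1$. By the Lindemann--Weierstrass theorem \cite{Bak}, exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers. So all $c_j$ vanish, and both relations hold for every $s$. This contradicts Lemma~\ref{large}(b).
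\end{proof}

For the loop of \cite{BMM}, with arms $1,2$ and output $3$, balance means equal $\beta$ together with $a_0=a_1+a_2=a_3$ and $L_1/a_1=L_2/a_2$. For a tree it means equal $\beta$ and the sum rule at every vertex. By Theorem~\ref{main}, these conditions are necessary as soon as the transport is reflectionless on some interval of speeds.

It remains to decide which polymers can be balanced. Fix the topology, the lengths $L_e$ and a common $\beta$. Fix also the coefficients of the semi-infinite bonds, subject to the necessary condition $a_0=\sum_ja_j$, where the output $j$ starts at the vertex $v_j$. Call an orientation \emph{admissible} if it has no directed cycle, the input points inwards, the outputs point outwards, and each vertex has both an entering and a leaving bond. The proof of the next statement adapts the variational argument of Abrams and Kenyon for fixed-energy harmonic functions \cite{AK}.

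\begin{theorem}\label{design}
The balanced choices of $a_e$ on the finite bonds are in one-to-one correspondence with the admissible orientations.
\end{theorem}

\begin{proof}
The orientation of a balanced network is admissible. Conversely, fix an admissible orientation. Consider functions $\tau$ on the vertices with $\tau(O)=0$ and with a positive increment $\tau_e$ along each finite bond. They form a nonempty open convex cone, on which
\[
\Phi(\tau)=\sum_{e\ {\rm finite}}L_e\log\tau_e-\sum_ja_j\tau(v_j)
\]
is strictly concave. Every vertex lies on a directed path from $O$ to an output, so $0\le\tau\le\max_j\tau(v_j)$. Thus $\Phi\to-\infty$ at infinity and at the boundary of the cone, and $\Phi$ has exactly one critical point.

With $a_e=L_e/\tau_e$, the equation $\pa\Phi/\pa\tau(v)=0$ is (\ref{bal}) at $v\ne O$. Summing these equations gives (\ref{bal}) at $O$. Also $\tau=d$, since $\tau$ changes by $\ell_e$ along each finite bond and increases along a directed path from $O$ to each vertex. So the critical point defines a balanced network. Every balanced network with this orientation arises in this way, from $\tau=d$.
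\end{proof}

To test whether an admissible orientation exists, merge the far ends of the outputs into one vertex and join it by a new bond to the far end of the input. By the $st$-numbering theorem \cite{LEC}, an acyclic orientation with these two ends as its only sink and source exists exactly when the resulting graph has no cut vertex and no self-loop. This criterion does not involve the lengths. A polymer that fails it, for example one with a dead end, has only finitely many reflectionless speeds whatever its coefficients are.

\section{Conclusions}

We have characterized the finite sine-Gordon networks that carry a charged soliton without reflection over a range of speeds. They are exactly the balanced ones, although unbalanced networks can be reflectionless for all linear waves. In every other network a positive amount of energy remains on the input branch, except at finitely many speeds. For given lengths, the balanced designs are counted by the admissible orientations, and each is found by maximizing a concave function.

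The exceptional speeds cannot be dropped from the statement. A Y-junction with unequal nonlinearities can be made reflectionless at any two chosen speeds and at no others. For a common nonlinearity we have excluded exceptional speeds on stars, and on all graphs when the parameters and the speed are algebraic. Whether they can occur in the remaining cases is open.

\end{document}
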